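\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\idd}{\sqrt{-1}\,\partial\bar\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Top-degree estimates and Griffiths semipositivity]
{A direct proof that top-degree optimal $\dbar$-estimates imply Griffiths semipositivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L05, Secondary 32W05, 32U05.}
\keywords{Singular Hermitian metrics, optimal $L^2$-estimates, Griffiths positivity, plurisubharmonic functions, mollifiers.}

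\begin{document}

\begin{abstract}
A theorem of Matsumura says that a singular Hermitian metric with locally integrable dual, for which the optimal $\dbar$-estimate holds in top degree, becomes Griffiths semipositive after a change on a null set. We give a short proof that uses no connection, no curvature and no Bochner formula. We apply the estimate with the weight $\psi$ for which $e^{-\psi}$ is the standard mollifier. One integration by parts then shows that the squared norm of a holomorphic section of the dual bundle has nonnegative Laplacian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $h$ be a singular Hermitian metric on a holomorphic vector bundle $E$ over a complex manifold $X$ of dimension $n$. Such a metric need not have a curvature current with measure coefficients (see \cite{Rau15}), so its positivity has to be expressed in other terms. Griffiths semipositivity is expressed by the plurisubharmonicity of $\log|s|_{h^*}$ for local holomorphic sections $s$ of the dual bundle $E^*$ (see \cite{BP08, HPS18}). Nakano semipositivity is expressed by the solvability of $\dbar$ with optimal $L^2$-estimates, a property which characterizes it for smooth metrics by \cite{DNWZ23}. Inayama asked in \cite[Question~7.3]{Ina22} whether the second notion implies the first; a version for continuous scalar weights appears in \cite[Remark~1.9]{DNW21}.

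Liu answered the question for continuous metrics in \cite{Liu-a}, by means of an optimal $L^2$-extension theorem. In \cite[Theorem~1.7]{Liu-b} he replaced continuity with semicontinuity assumptions, by showing that the estimates for $(1,n)$-forms survive convolution of $h^*$. Building on that method, Matsumura obtained the following result, of which this note gives a simpler proof.

\begin{thm}[{\cite[Theorem~1.1]{Mat26}}]\label{thm-main}
Let $X$, $E$ and $h$ be as above. Suppose that $|s|^2_{h^*}\in L^1_{\mathrm{loc}}$ for all local holomorphic sections $s$ of $E^*$, and that $h$ satisfies the optimal $L^2$-estimate for $(n,n)$-forms \textup{(}Definition~\ref{def-optimal}\textup{)}. Then $h$ coincides almost everywhere with a Griffiths semipositive singular Hermitian metric $\widehat h$ on $E$.
\end{thm}

The proof in \cite{Mat26} is a reduction to smooth metrics. The estimate is put in a dual form, which is transferred to regularized metrics $h_\e$. The Bochner formula converts it into an integral inequality for the curvature of $h_\e$, and this inequality is localized at a point by concentrating Gaussian weights. Liu and Zhang \cite[Theorem~1.3 and Section~3]{LZ26} treat $(p,n)$-forms, including $p=n$, under the same integrability assumption. They also regularize the metric, and then appeal to the arguments of \cite{DNWZ23, Wat25} for smooth metrics.

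Our proof does not pass through the smooth case. It deals with the single function $f=|s|^2_{h^*}$ and rests on the identity
\begin{equation}\label{eq-identity}
  \Delta(e^{-\psi})=\bigl(|\dbar\psi|^2-\Delta\psi\bigr)e^{-\psi},
  \qquad\text{where }\
  \Delta:=\sum_{j=1}^n\frac{\partial^2}{\partial z_j\partial\bar z_j}.
\end{equation}
We choose $\psi$ so that $e^{-\psi}$ is a mollifier. The optimal estimate shows that the right-hand side of \eqref{eq-identity} has nonnegative integral against $f$, which means precisely that the mollification of $f$ is subharmonic. This observation replaces the transfer of the estimate to $h_\e$, the Bochner formula and the Gaussian localization.

The way in which we use the hypothesis (solve one equation, pair it with a test section, and apply the Cauchy--Schwarz inequality) is taken from \cite{DNW21, DNWZ23, Liu-b, Mat26}. What differs is the choice of the weight and of the test section. Up to a cutoff, the test section of \cite{Mat26} is $e^{-\psi}h_\e(\bullet,v)$, where $v$ is a holomorphic section of $E$, and differentiating it means differentiating the metric. Ours is $e^{-\psi}s$, which is smooth however singular $h$ may be. The remaining steps are standard and are included for completeness: for the passage from Laplacians to the complex Hessian, compare \cite[Section~2]{Wat24}, and for the passage from $|s|^2_{h^*}$ to its logarithm, compare \cite{Rau15}.

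\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We begin by fixing the terminology. As in \cite{HPS18}, a singular Hermitian metric is a measurable family of Hermitian norms on the fibers, which may degenerate or take the value $+\infty$ on a null set but is finite and positive definite elsewhere. Its dual is a metric of the same kind, and $h^{**}=h$. We call $h$ \textit{Griffiths semipositive} if $\log|s|_{h^*}$ is plurisubharmonic (psh) for every local holomorphic section $s$ of $E^*$, the constant $-\infty$ being allowed. The hypothesis of the theorem is the case $q=n$ of \cite[Definition~2.1]{Mat26}, which reads as follows.

\begin{defn}\label{def-optimal}
Consider a Stein coordinate neighbourhood $\Omega\subset X$, a K\"ahler form $\omega$ on $\Omega$, and a smooth strictly psh function $\psi$ on $\Omega$. Put $dV:=\omega^n/n!$ and $B:=[\idd\psi\otimes\mathrm{Id}_E,\Lambda_\omega]$. We say that $h$ satisfies the \textit{optimal $L^2$-estimate for $(n,n)$-forms} if, for all such $\Omega,\omega,\psi$ and all $g\in L^2_{n,n}(\Omega,E;\omega,he^{-\psi})$, there is an $E$-valued $(n,n-1)$-form $u$ on $\Omega$ with
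\[
  \dbar u=g
  \quad\text{and}\quad
  \int_\Omega|u|^2_{\omega,h}e^{-\psi}\,dV
  \leq\int_\Omega\langle B^{-1}g,g\rangle_{\omega,h}e^{-\psi}\,dV,
\]
provided that the last integral is finite.
\end{defn}

\begin{remark}\label{rem-basic}
An $(n,n)$-form is automatically $\dbar$-closed, and $B$ acts on it as multiplication by the function $\Lambda_\omega(\idd\psi)$. The equation $\dbar u=g$ is meant in the sense of distributions. This makes sense in Theorem~\ref{thm-main}: if $e$ belongs to a local holomorphic frame of $E^*$, then $|e(u)|_\omega\leq|e|_{h^*}|u|_{\omega,h}$, and both factors on the right are in $L^2_{\mathrm{loc}}$. So the coefficients of $u$, and likewise those of $g$, are in $L^1_{\mathrm{loc}}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $U\subset X$ be a coordinate open set over which $E$ is trivial, let $s$ be a holomorphic section of $E^*$ on $U$, and set
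\[
  f:=|s|^2_{h^*}\in L^1_{\mathrm{loc}}(U).
\]
The main point is Step~1, where we show that $\Delta f\geq0$. In Step~2 we vary the coordinates to obtain $\idd f\geq0$, and in Step~3 we correct $h$ on a null set.

\medskip
\noindent\textit{Step 1: $\Delta f\geq0$ in the sense of distributions.}
We use $\omega:=\sqrt{-1}\sum_j dz_j\wedge d\bar z_j$ and omit it from the notation for norms. The $d\bar z_j$ are then orthonormal, and $B$ is multiplication by $\Delta\psi$. On a ball $\Omega=\{|z-x|<\e\}\Subset U$, take the strictly psh exhaustion function
\[
  \psi(z):=\frac{1}{1-|z-x|^2/\e^2}.
\]
If $\rho_\e$ denotes the standard mollifier, then $\rho_\e(x-z)$ equals $c_\e e^{-\psi(z)}$ on $\Omega$, for a constant $c_\e>0$, and vanishes outside $\Omega$. Every derivative of $\psi$ is bounded by a constant times a power of $\psi$, so the product of $e^{-\psi}$ with any polynomial in these derivatives is bounded. As $f\in L^1(\Omega)$, the integrals
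\[
  L:=\int_\Omega f\,\Delta\psi\,e^{-\psi}\,dV,
  \qquad
  M:=\int_\Omega f\,|\dbar\psi|^2e^{-\psi}\,dV
\]
are finite, and so is $\int_\Omega f\,(\Delta\psi)^2e^{-\psi}\,dV$.

Let $s^\sharp$ be the measurable section of $E$ determined almost everywhere by $s=h(\bullet,s^\sharp)$, so that $s(s^\sharp)=|s^\sharp|_h^2=f$. The form $g:=(\Delta\psi)\,s^\sharp\,dV$ satisfies $|g|_h^2=f\,(\Delta\psi)^2$ and $\langle B^{-1}g,g\rangle_h=f\,\Delta\psi$. Hence the hypothesis applies to $g$ and gives $u$ with
\[
  \dbar u=g,\qquad\int_\Omega|u|_h^2e^{-\psi}\,dV\leq L.
\]
Since $s$ is holomorphic, the scalar $(n,n-1)$-form $s(u)$ satisfies
\begin{equation}\label{eq-scalar}
  \dbar\bigl(s(u)\bigr)=f\,\Delta\psi\,dV,
  \qquad
  |s(u)|\leq f^{1/2}|u|_h.
\end{equation}

We test this equation against $e^{-\psi}$, using the usual cutoff. Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[3,\infty)$ and $|\chi'|\leq1$. For $k\geq1$, we have
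\[
  \varphi_k:=\chi(\psi/k)\,e^{-\psi}\in C_c^\infty(\Omega),
  \qquad
  |\dbar\varphi_k|\leq(1+1/k)\,|\dbar\psi|\,e^{-\psi}.
\]
By \eqref{eq-scalar} and the Cauchy--Schwarz inequality,
\[
\begin{split}
  \int_\Omega\varphi_k\,f\,\Delta\psi\,dV
  &=-\int_\Omega\dbar\varphi_k\wedge s(u)\\
  &\leq(1+1/k)\int_\Omega f^{1/2}|\dbar\psi|\,|u|_h\,e^{-\psi}\,dV
  \leq(1+1/k)\,M^{1/2}L^{1/2}.
\end{split}
\]
As $k\to\infty$, the left-hand side tends to $L$ by dominated convergence. Therefore $L\leq M$, and \eqref{eq-identity} gives
\[
  \Delta(f*\rho_\e)(x)=c_\e\int_\Omega f\,\Delta(e^{-\psi})\,dV=c_\e(M-L)\geq0.
\]
This holds whenever $\{|z-x|<\e\}\Subset U$. Since $f*\rho_\e\to f$ in $L^1_{\mathrm{loc}}$ as $\e\to0$, it follows that $\Delta f\geq0$ on $U$.

\medskip
\noindent\textit{Step 2: $f$ has a psh representative.}
For $\xi\in\C^n$, write $\Delta_\xi:=\sum_{j,l}\xi_j\bar\xi_l\,\partial^2/\partial z_j\partial\bar z_l$. Given $\xi\neq0$, complete it to a basis $\xi,\eta_2,\dots,\eta_n$ of $\C^n$. For $\delta>0$, apply Step~1 in the coordinates $w$ defined by $z=w_1\xi+\delta\sum_{j\geq2}w_j\eta_j$. The result is
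\[
  \Delta_\xi f+\delta^2\sum_{j\geq2}\Delta_{\eta_j}f\geq0.
\]
Letting $\delta\to0$, we get $\Delta_\xi f\geq0$ for all $\xi$. A locally integrable function with this property agrees almost everywhere with a unique psh function (see \cite[Chapter~I, Theorem~5.8]{Dem}), which we denote by $F_s$. By the sub-mean value inequality and upper semicontinuity of $F_s$,
\begin{equation}\label{eq-representative}
  F_s(x)=\lim_{\e\to0}\bigl(|s|^2_{h^*}*\rho_\e\bigr)(x)
  \quad\text{for every }x\in U.
\end{equation}
In particular $F_s$ is nonnegative, and it is locally bounded.

\medskip
\noindent\textit{Step 3: construction of $\widehat h$.}
In a trivialization over $U$, regard $h^*$ as a matrix-valued function. By polarization, its entries are linear combinations of functions $|s|^2_{h^*}$ with $s$ constant. Hence, by Step~2, $h^*$ is locally essentially bounded, and
\[
  H(x):=\lim_{\e\to0}(h^**\rho_\e)(x)
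\]
exists at every $x\in U$. It is a positive semidefinite Hermitian form, measurable in $x$ and equal to $h^*(x)$ for almost every $x$. For any local holomorphic section $s$, the local bound on $h^*$ gives
\[
  |s(z)|^2_{h^*(z)}-|s(x)|^2_{h^*(z)}=O(|z-x|)
  \quad\text{for almost every $z$ near $x$}.
\]
Integrating against $\rho_\e(x-z)$ and using \eqref{eq-representative}, we find that $|s|^2_H=F_s$ at every point. Thus $|s|_H^2$ is psh. By its uniqueness, $F_s$ depends on neither the coordinates nor the trivialization. So the forms $H$ glue to a singular Hermitian metric on $E^*$ over $X$.

It remains to take logarithms. Let $D$ be a closed disc in a complex line, contained in the domain of $s$, and let $p$ be a holomorphic polynomial with $\log|s|_H\leq\operatorname{Re}p$ on $\partial D$. Since $e^{-p}s$ is holomorphic, $|e^{-p}s|^2_H$ is psh. It is at most $1$ on $\partial D$, hence on $D$, so that $\log|s|_H\leq\operatorname{Re}p$ on $D$. For upper semicontinuous functions of one variable, this comparison property is equivalent to subharmonicity (see \cite[Theorem~1.6.3]{Hor90}). Therefore $\log|s|_H$ is psh. The metric $\widehat h:=H^*$ is thus Griffiths semipositive, and it equals $h$ outside a null set.
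\end{proof}

\end{document}
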